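\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\lr}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\consta}{\mathbf{C}}
\newcommand{\alla}{\mathbf{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the classification of admissible post-hoc tests}
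\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A post-hoc test stays valid when its significance level is picked in light of the data. \citet{chugg2026} classified the admissible tests of this kind for point hypotheses. Their main theorem extends the Neyman-Pearson lemma: a binary test is admissible against constant adversaries exactly when it thresholds a sharp e-variable that increases with the likelihood ratio. We give a short proof, in which both directions come from sorting an e-variable along the likelihood ratio. We also derive their two classifications against arbitrary adversaries from a single application of bounded convergence.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A laboratory publishes a rule telling its readers, for each significance level, whether its data reject the null. One reader always works at level $0.05$ and another at $0.001$. A third looks at the data before choosing. The rule has to protect all three from false positives. Could the laboratory have served one of them better at no cost to the others?

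With a single level, this question was answered by \citet{neyman1933}. With many levels it was taken up by \citet{chugg2026}, henceforth CLRG, in the post-hoc framework of \citet{grunwald2024}. They describe the choice of level by an \emph{adversary}, a map from data to losses, and judge power against either the class $\consta$ of constant adversaries or the class $\alla$ of all adversaries. Their main theorem (Theorem~5.13) identifies the $\consta$-admissible binary tests. Two companions (Theorems~5.1 and~5.4) identify the $\alla$-admissible randomized and binary tests.

The proof of the main theorem in CLRG draws on ten lemmas and a corollary. It improves a test by local surgery, exchanging decisions between two pieces of the sample space over a range of levels, and then compares threshold curves case by case. We make all the exchanges at once. The type-I risk of a test depends only on the null distribution of its e-variable. We may therefore hand out the same values in a different order, giving the largest to the outcomes with the largest likelihood ratio, and the Neyman-Pearson argument then applies at every level simultaneously.

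\subsection{Contributions}

\paragraph{$\consta$-admissibility.}
We reprove the main theorem as Theorem~\ref{thm:C}. Necessity compares a test with its sorted version. Sufficiency sorts both the test and its rival, after which their rejection regions are nested. The argument needs no decision curves and no case analysis on the set of losses. The ``minimal decision curve'' condition of CLRG turns out to follow from their other conditions (Corollary~\ref{cor:original}).

\paragraph{$\alla$-admissibility.}
We prove both companion theorems together (Theorem~\ref{thm:U}), using adversaries that take only two values. For binary tests the losses need only be unbounded, whereas CLRG ask that they be dense in a half-line.

\paragraph{The statements.}
The original statements need care in three edge cases: ties in the likelihood ratio, loss sets that omit an increasing limit, and null sets that move with the level. Our versions cover these cases and give the original statements outside them. Appendix~\ref{app:examples} shows that each adjustment is necessary.

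\medskip
No result of CLRG is assumed. Apart from basic measure theory, the only outside input is the quantile representation recalled in Section~\ref{sec:warmup}.

\subsection{Related Work}

The passage between post-hoc tests and e-variables is due to \citet{grunwald2024} and \citet{koning2023}; see also \citet[Chapter~4]{ramdas2024}. Gr\"unwald already uses sharpness to rule out pointwise improvements, which is the idea of our Lemma~\ref{lem:rigid}. Lemma~\ref{lem:necessary} condenses Lemmas~4.3, 4.5 and~4.7 of CLRG. We also keep their idea, for $\alla$, of letting the adversary retreat to a loss at which the rival test gains almost nothing. We know of no proof of the three classifications other than theirs.

Sorting is a classical device, going back to the Hardy-Littlewood rearrangement inequality. \citet{dybvig1988} orders a payoff against state prices to obtain its distribution at least cost, and \citet{schied2004} uses rearrangement for Neyman-Pearson problems with law-invariant objectives. In statistics, replacing a rule by a monotone one with the same null distribution underlies the complete class theorems of \citet{karlin1956}. \citet{manski2023} apply the Neyman-Pearson lemma level by level to obtain stochastic dominance, as we do in Lemma~\ref{lem:sort}. That lemma is thus not new. Our contribution is to show that it gives both directions of the post-hoc classification.

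Finally, \citet{koning2024} and \citet{saha2026} find that e-variables maximizing a given expected utility are monotone in the likelihood ratio. Admissibility involves one objective for each level, and we do not use their results.

\subsection{Outline}

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:warmup} introduces sorting. Section~\ref{sec:properties} records two facts shared by both classes of adversaries. Section~\ref{sec:classification} states the classifications, and Section~\ref{sec:summary} concludes. The proofs are collected in Appendix~\ref{app:proofs}.

\section{Post-hoc tests}
\label{sec:setup}

We keep the standing assumptions of CLRG. The null $P$ and the alternative $Q$ are mutually absolutely continuous distributions on $\calX$, so ``almost surely'' (a.s.) refers to both. Let $\lr=dQ/dP$. Each scenario $b$ in a set $\calB\subseteq[0,\infty)$ carries a type-I loss $\ell_b\in(0,\infty)$ and a type-II loss $w_b\in(0,\infty)$, written $L_b(0,1)$ and $L_b(1,0)$ in CLRG. Both are measurable in $b$, the loss $\ell_b$ is increasing in $b$, and $\ell_b>1$ for some $b$. Put $\calL=\{\ell_b:b\in\calB\}$. ``Increasing'' is always meant weakly.

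An \emph{e-variable} is a random variable $E\geq0$ with $\E_P[E]\leq1$. It is \emph{sharp} if $\E_P[E]=1$. A \emph{test family} is a measurable map $\delta:\calX\times\calB\to[0,1]$ giving the probability of rejection. We write $\delta(b)$ for the random variable $\delta(X,b)$. The family is \emph{safe} if
\[
E_\delta\equiv\sup_{b\in\calB}\ell_b\,\delta(b),
\]
which is assumed measurable, is an e-variable.

There are two regimes. In the \emph{randomized} regime all test families are allowed. In the \emph{binary} regime all test families, rivals included, take values in $\{0,1\}$, and $P$ is assumed atomless. We write $\vp,\psi$ for families known to be binary.

\subsection{Admissibility}

An \emph{adversary} is a measurable map $B:\calX\to\calB$, and $\delta(B)$ means $\delta(X,B(X))$. Let $\Gamma$ be either the set $\consta$ of constant adversaries or the set $\alla$ of all adversaries.

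\begin{definition}[$\Gamma$-admissibility]
A safe family $\phi$ is \emph{weakly preferable} to $\delta$ if
\[
\E_Q[w_B(1-\phi(B))]\leq\E_Q[w_B(1-\delta(B))]\quad\text{for all }B\in\Gamma.
\]
It is \emph{strictly preferable} if, in addition, one of these inequalities is strict. A safe family is \emph{$\Gamma$-admissible} if no family is strictly preferable to it.
\end{definition}

For $\Gamma=\consta$ the displayed condition just compares powers: $\E_Q[\phi(b)]\geq\E_Q[\delta(b)]$ for every $b$.

\subsection{Notation and background}

For $e\in[0,\infty]$, let $r_b(e)$ be the largest rejection probability $d$ allowed in the regime such that $\ell_bd\leq e$, and let $\fl{e}=\sup_b\ell_br_b(e)$. Both are increasing in $e$. Explicitly, with $\sup\emptyset=0$,
\[
\begin{array}{lll}
\text{randomized:}& r_b(e)=\min\{1,e/\ell_b\},& \fl{e}=\min\{e,\sup\calL\},\\[3pt]
\text{binary:}& r_b(e)=\ind{e\geq\ell_b},& \fl{e}=\sup\{\ell\in\calL:\ell\leq e\}.
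\end{array}
\]
An e-variable $E$ defines the family $\delta_E(b)=r_b(E)$, also written $\vp_E$ in the binary regime. Directly from the definitions,
\begin{equation}
\label{eq:basic}
\delta(b)\leq r_b(E_\delta)\quad\text{and}\quad E_{\delta_E}=\fl{E}\leq E\qquad\text{everywhere on }\calX.
\end{equation}
In particular $\delta_E$ is safe. Multiplying the first inequality by $\ell_b$ and taking the supremum shows that $E_\delta=\fl{E_\delta}$.

\begin{definition}
An e-variable $E$ is \emph{attainable} if $\fl{E}=E$ a.s. A family $\delta$ is \emph{$\Gamma$-canonical} if $\delta(B)=r_B(E_\delta)$ a.s.\ for each $B\in\Gamma$.
\end{definition}

Since $\ell_br_b(e)\leq\fl{e}\leq e$, we have $r_b(\fl{e})=r_b(e)$. Together with \eqref{eq:basic} this gives the following.

\begin{observation}
\label{obs:E}
For any e-variable $E$, the family $\delta_E$ is $\Gamma$-canonical. Its e-variable $\fl{E}$ is sharp if and only if $E$ is sharp and attainable, and in that case it equals $E$ a.s.
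\end{observation}

\section{Warmup: Sorting along the likelihood ratio}
\label{sec:warmup}

Call a random variable $Y$ \emph{increasing in $\lr$} if, for all $x,y$ in some event $G$ of probability one,
\[
\lr(x)<\lr(y)\implies Y(x)\leq Y(y).
\]
This property survives increasing transformations and countable suprema. An event $R$ is a \emph{likelihood ratio region} if its indicator is increasing in $\lr$. Equivalently, for some threshold $k\in[0,\infty]$,
\begin{equation}
\label{eq:region}
\{\lr>k\}\subseteq R\subseteq\{\lr\geq k\}\quad\text{up to null sets}.
\end{equation}
Indeed, one may take $k=\inf_{R\cap G}\lr$, which is finite unless $R$ is null. The converse is immediate.

Let $q_Y$ denote the quantile function of $Y$ under $P$. We use one standard fact \citep[see][and Appendix~A.3 of \citealp{follmer2016}]{ryff1970}: if $P$ is atomless, there is a random variable $V:\calX\to(0,1)$, uniform under $P$, with $\lr=q_\lr(V)$ a.s. When the law of $\lr$ has no atoms, $V$ is simply the probability integral transform of $\lr$. In all cases $V$ is increasing in $\lr$. Fix one such $V$, and define the \emph{sorted version} of an e-variable $E$ by
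\[
E^*\equiv q_E(V).
\]

\begin{lemma}
\label{lem:sort}
Let $P$ be atomless, let $E$ and $F$ be e-variables, and let $t>0$.
\begin{enumerate}
\item[(a)] $E^*$ and $E$ have the same law under $P$.
\item[(b)] One of the events $\{E^*\geq t\}$ and $\{F^*\geq t\}$ contains the other.
\item[(c)] $Q(E^*\geq t)\geq Q(E\geq t)$, with equality if and only if $\{E\geq t\}$ is a likelihood ratio region.
\end{enumerate}
\end{lemma}

Thus sorting costs nothing under the null and never loses power. Part (c) is the Neyman-Pearson lemma, whose short proof we repeat in Appendix~\ref{app:sort}.

\section{Two properties of sharp e-variables}
\label{sec:properties}

Both lemmas of this section hold in either regime; see Appendices~\ref{app:necessary} and~\ref{app:rigid}. The first says that an admissible family spends its whole type-I budget and rejects as often as that spending permits.

\begin{lemma}
\label{lem:necessary}
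If $\delta$ is $\Gamma$-admissible, then $\delta$ is $\Gamma$-canonical and $E_\delta$ is sharp.
\end{lemma}

The second says that once the budget is spent, there is no room for more rejections.

\begin{lemma}
\label{lem:rigid}
Let $E$ be a sharp and attainable e-variable. If $F$ is an e-variable with $r_b(F)\geq r_b(E)$ a.s.\ for each $b\in\calB$, then $F=E$ a.s.
\end{lemma}

\section{The classification theorems}
\label{sec:classification}

To prove a family admissible, we turn a rival's advantage in expectation into an almost sure one and apply Lemma~\ref{lem:rigid}. For $\alla$ the adversary does this for us. For $\consta$ sorting does it.

\subsection{$\alla$-admissibility}

\begin{theorem}[$\alla$-admissibility, randomized and binary tests]
\label{thm:U}
Assume $\inf_bw_b/\ell_b=0$ in the randomized regime, and $\sup_b\ell_b=\infty$ in the binary regime. A family $\delta$ is $\alla$-admissible if and only if it is $\alla$-canonical and $E_\delta$ is sharp. For an e-variable $E$, the family $\delta_E$ is $\alla$-admissible if and only if $E$ is sharp and attainable.
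\end{theorem}

The two assumptions are implied, respectively, by conditions (C1) and (C2) of CLRG, namely that $\liminf_{b\to\sup\calB}w_b/\ell_b=0$ and that $\calL$ is a dense subset of a half-line $[M,\infty)$. Either one supplies scenarios $c_n$ at which a safe rival gains nothing in the limit. An adversary who picks whichever of $b$ and $c_n$ is worse for the rival then exposes any shortfall at $b$. Appendix~\ref{app:U} has the details.

\subsection{$\consta$-admissibility}

We come to the main theorem. It places no further condition on the losses.

\begin{theorem}[$\consta$-admissibility, binary tests]
\label{thm:C}
Let $P$ be atomless. A binary family $\vp$ is $\consta$-admissible if and only if it is $\consta$-canonical and $E_\vp$ is sharp and increasing in $\lr$. For an e-variable $E$, the family $\vp_E$ is $\consta$-admissible if and only if $E$ is sharp, attainable, and increasing in $\lr$.
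\end{theorem}

The proof, in Appendix~\ref{app:C}, is two paragraphs long. An admissible family cannot gain from sorting, so it must reject on likelihood ratio regions. Conversely, after a family and its rival are both sorted, having more power at a level means having a larger rejection region there, which Lemma~\ref{lem:rigid} forbids.

\subsection{Recovering the original statements}

CLRG use two further notions. A \emph{decision curve} of $\vp$ is an increasing map $t:\calB\to[0,\infty]$ with $\vp(b)=\ind{\lr\geq t(b)}$ a.s.\ for each $b$. It is \emph{minimal} if
\[
P\Big(\sup_{b<c}t(b)\leq\lr<t(c)\Big)=0\quad\text{whenever }\sup_{b<c}\ell_b=\ell_c.
\]
An e-variable is \emph{compatible} if it lies in $\calL\cup\{0\}$ a.s. In the binary regime, compatible e-variables are attainable. The converse holds when
\begin{equation}
\label{eq:closed}
\calL\text{ contains the limit of each of its bounded increasing sequences},
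\end{equation}
as it does if $\calL$ is finite, closed, or a half-line.

For ``continuous'' distributions, the arguments of CLRG treat ties in $\lr$ as having probability zero. Under that hypothesis, which makes $P$ atomless, we obtain their Theorem~5.13 in its own terms. The proof is in Appendix~\ref{app:original}.

\begin{corollary}
\label{cor:original}
Suppose the law of $\lr$ under $P$ has no atoms. A $\consta$-canonical binary family $\vp$ is $\consta$-admissible if and only if it has a minimal decision curve and $E_\vp$ is sharp and a.s.\ an increasing function of $\lr$. Under \eqref{eq:closed}, $\vp_E$ is $\consta$-admissible if and only if $E$ is sharp, compatible, and a.s.\ an increasing function of $\lr$.
\end{corollary}

CLRG do not state \eqref{eq:closed}, but the necessity of compatibility is false for \emph{every} loss set that violates it (Example~\ref{ex:compatible}). Its sufficiency holds regardless.

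Theorem~\ref{thm:U} likewise contains their Theorems~5.1 and~5.4. In the randomized regime, attainability is exactly their condition $E\leq\sup_b\ell_b$ a.s., and in the binary regime it is compatibility under \eqref{eq:closed}. The word ``canonical'' in those two theorems must be read as $\alla$-canonical (Example~\ref{ex:diagonal}). This is implied by the identity $\delta(b)=r_b(E_\delta)$ holding everywhere, and it implies that identity a.s.\ for each $b$.

\section{Summary}
\label{sec:summary}

Safety depends only on the null law of an e-variable, while power depends on where its values are placed. Sorting separates the two, and so reduces the classification of $\consta$-admissible binary tests to the classical Neyman-Pearson lemma and the fact that a sharp e-variable cannot be enlarged. The latter fact, with a two-valued adversary, also classifies the $\alla$-admissible tests.

We have not addressed the question, left open by CLRG, of which \emph{randomized} families are $\consta$-admissible. There the power at $b$ is an average of tail probabilities of the e-variable, so comparing powers no longer compares rejection regions.

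\appendix

\section{Proofs}
\label{app:proofs}

\subsection{A technical lemma}

The following lets us combine almost sure statements across scenarios. It is needed only when $\calB$ is uncountable.

\begin{lemma}
\label{lem:countable}
There is a countable $\calB_0\subseteq\calB$ such that $\fl{e}=\sup_{b\in\calB_0}\ell_br_b(e)$ for all $e$.
\end{lemma}

\begin{proof}
Take a countable dense subset of $\calL$, and add the points of $\calL$ that are isolated from the left. There are countably many of these, as they are the right endpoints of disjoint open intervals. Every point of $\calL$ is the limit of an increasing sequence from the resulting set. Since $\min\{\ell,e\}$ and $\ell\,\ind{e\geq\ell}$ are left-continuous in $\ell$, their suprema over this set and over $\calL$ agree. Let $\calB_0$ contain one scenario for each point of the set.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sort}}
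\label{app:sort}

Part (a) holds because $V$ is uniform. For (b), each event has the form $\{V\in I\}$ with $I$ an upward-closed subset of $(0,1)$, and such sets are nested.

For (c), put $A=\{E\geq t\}$ and $R=\{E^*\geq t\}$, so that $P(A)=P(R)$. If both are null the claim is trivial. Otherwise $R$ satisfies \eqref{eq:region} with a finite $k$, because $E^*$ is increasing in $\lr$. Then
\[
Q(R)-Q(A)=\E_P\big[(\lr-k)(\mathbf{1}_R-\mathbf{1}_A)\big]\geq0,
\]
as the integrand is a.s.\ nonnegative. Equality forces $A$ to agree with $R$ a.s.\ on $\{\lr\neq k\}$, so that $A$ also satisfies \eqref{eq:region}. Conversely, if $A$ is a likelihood ratio region, exchanging the roles of $A$ and $R$ gives $Q(A)\geq Q(R)$. \qed

\subsection{Proof of Lemma~\ref{lem:necessary}}
\label{app:necessary}

Put $E=E_\delta$ and let $F\geq E$ be an e-variable. By \eqref{eq:basic}, $\delta_F$ is safe and $\delta_F\geq\delta$ everywhere, so $\delta_F$ is weakly preferable to $\delta$. Admissibility makes their type-II risks equal, and hence
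\begin{equation}
\label{eq:nogain}
r_B(F)=\delta(B)\quad\text{a.s.}
\end{equation}
for each $B\in\Gamma$ with $w_B$ bounded. The boundedness can be dropped: if $\Gamma=\alla$, replace $B$ by a constant outside $\{w_B\leq n\}$ and let $n\to\infty$. Taking $F=E$ shows that $\delta$ is $\Gamma$-canonical.

Suppose that $\eta=1-\E_P[E]>0$, and choose $b$ with $\ell_b>1$. The event $\{E<\ell_b\}$ has positive probability. In the randomized regime let $F=E+\eta$. In the binary regime let $F=E+\ell_b\mathbf{1}_A$, where $A\subseteq\{E<\ell_b\}$ has $0<P(A)\leq\eta/\ell_b$; such an $A$ exists since $P$ is atomless. Then $F$ is an e-variable and $r_b(F)>r_b(E)\geq\delta(b)$ with positive probability, contradicting \eqref{eq:nogain}. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}
\label{app:rigid}

For each $b$ we have $F\geq\ell_br_b(F)\geq\ell_br_b(E)$ a.s. The supremum over the countable set $\calB_0$ gives $F\geq\fl{E}=E$ a.s. As $\E_P[F]\leq1=\E_P[E]$, equality holds a.s. \qed

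\subsection{Proof of Theorem~\ref{thm:U}}
\label{app:U}

The second assertion follows from the first by Observation~\ref{obs:E}, and necessity in the first is Lemma~\ref{lem:necessary}. So let $\delta$ be $\alla$-canonical with $E=E_\delta$ sharp. Let $\phi$ be weakly preferable to $\delta$, and put $F=E_\phi$, which is finite a.s.

Choose scenarios $c_n$ with $w_{c_n}/\ell_{c_n}\to0$ in the randomized regime, and with $\ell_{c_n}\to\infty$ in the binary regime. In both cases $g_n\equiv w_{c_n}r_{c_n}(F)\to0$ a.s. Write $D_b=w_b(\phi(b)-\delta(b))$ for the rival's gain at $b$, and note that $D_{c_n}\leq g_n$ by \eqref{eq:basic}.

Fix $b$, and consider the adversary who plays $b$ when $D_b\leq D_{c_n}$ and plays $c_n$ otherwise. Both type-II risks against this adversary are finite, so weak preferability gives
\[
0\leq\E_Q[\min\{D_b,D_{c_n}\}]\leq\E_Q[\min\{D_b,g_n\}].
\]
Since $g_n\geq0$, the last integrand lies in $[-w_b,w_b]$. Bounded convergence yields $\E_Q[\min\{D_b,0\}]\geq0$, that is, $D_b\geq0$ a.s.

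Thus $r_b(F)\geq\phi(b)\geq\delta(b)=r_b(E)$ a.s.\ for each $b$, and Lemma~\ref{lem:rigid} gives $F=E$ a.s. For every adversary $B$ we now have $\phi(B)\leq r_B(F)=r_B(E)=\delta(B)$ a.s., so $\phi$ is not strictly preferable. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
\label{app:C}

By Observation~\ref{obs:E} it is enough to prove the first assertion. Put $E=E_\vp$.

\emph{Necessity.} Let $\vp$ be $\consta$-admissible. By Lemma~\ref{lem:necessary} it is $\consta$-canonical and $E$ is sharp. By Lemma~\ref{lem:sort}, the family $\vp_{E^*}$ is safe, and its power at each $b$ is
\[
Q(E^*\geq\ell_b)\geq Q(E\geq\ell_b)=\E_Q[\vp(b)].
\]
Admissibility forces equality for every $b$, so each $\{E\geq\ell_b\}$ is a likelihood ratio region. Hence $E=\fl{E}=\sup_{b\in\calB_0}\ell_b\ind{E\geq\ell_b}$ is increasing in $\lr$.

\emph{Sufficiency.} Let $\vp$ be $\consta$-canonical, with $E$ sharp and increasing in $\lr$, so that each $\{E\geq\ell_b\}$ is a likelihood ratio region. Let $\psi$ be weakly preferable to $\vp$, and put $F=E_\psi$. By Lemma~\ref{lem:sort}(c) and \eqref{eq:basic}, for every $b$,
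\begin{equation}
\label{eq:chain}
Q(E^*\geq\ell_b)=\E_Q[\vp(b)]\leq\E_Q[\psi(b)]\leq Q(F\geq\ell_b)\leq Q(F^*\geq\ell_b).
\end{equation}
The two outer events are nested by Lemma~\ref{lem:sort}(b), so $r_b(E^*)\leq r_b(F^*)$ a.s. By Lemma~\ref{lem:sort}(a), $F^*$ is an e-variable and $E^*$, like $E$, is sharp and attainable. Lemma~\ref{lem:rigid} gives $F^*=E^*$ a.s. Therefore \eqref{eq:chain} holds with equality throughout, and $\psi$ is not strictly preferable. \qed

\subsection{Proof of Corollary~\ref{cor:original}}
\label{app:original}

An increasing function of $\lr$ is increasing in $\lr$, and under \eqref{eq:closed} attainable means compatible. By Theorem~\ref{thm:C} and Observation~\ref{obs:E}, it remains to consider a $\consta$-canonical $\vp$ with $E=E_\vp$ increasing in $\lr$ on an event $G$ of probability one. We show that $E$ is a.s.\ an increasing function of $\lr$ and that $\vp$ has a minimal decision curve.

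Set $t(b)=\inf\{\lr(x):x\in G,\ E(x)\geq\ell_b\}$, which is increasing in $b$. By \eqref{eq:region} and the absence of atoms,
\[
\vp(b)=\ind{E\geq\ell_b}=\ind{\lr\geq t(b)}\quad\text{a.s.}
\]
So $t$ is a decision curve, and $E=\sup_{b\in\calB_0}\ell_b\ind{\lr\geq t(b)}$ a.s. Now suppose $\sup_{b<c}\ell_b=\ell_c$, and pick $b_n<c$ with $\ell_{b_n}\to\ell_c$. Almost surely on $\{\lr\geq\sup_{b<c}t(b)\}$ we have $E\geq\ell_{b_n}$ for all $n$, hence $E\geq\ell_c$, hence $\lr\geq t(c)$. So $t$ is minimal. \qed

\section{On the wording of the theorems}
\label{app:examples}

Each example below shows that one of our departures from the wording of CLRG cannot be avoided.

\begin{example}[Ties]
Let $P$ be uniform on $[0,1]$, let $\lr$ equal $1/2$ on $[0,1/2)$ and $3/2$ on $[1/2,1]$, and let $\calL=\{4\}$. Rejecting on $[3/4,1]$ is most powerful at level $1/4$, hence $\consta$-admissible. The corresponding e-variable is increasing in $\lr$ in our sense, but it is not a function of $\lr$.
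\end{example}

\begin{example}[Compatibility]
\label{ex:compatible}
Let $P$ be atomless, and suppose that an increasing sequence in $\calL$ has a finite limit $e\notin\calL$. If $e\geq1$, put $E=e\,\ind{V>1-1/e}$. If $e<1$, pick $\ell>1$ in $\calL$ and put
\[
E=e+(\ell-e)\,\mathbf{1}\Big\{V>1-\frac{1-e}{\ell-e}\Big\}.
\]
In both cases $E$ is sharp, attainable and increasing in $\lr$. So $\vp_E$ is $\consta$-admissible, and it is also $\alla$-admissible if $\calL$ is unbounded. Yet $E=e$ with positive probability, so $E$ is not compatible. The set $\calL=[1,\infty)\setminus\{2\}$ is an instance that also satisfies (C2).
\end{example}

\begin{example}[Null sets]
\label{ex:diagonal}
This adapts a diagonal construction from Appendix~B of CLRG. Let $P$ be atomless, $\calB=[1,\infty)$, $\ell_b=b$ and $w_b=1$, so that (C1) and (C2) hold. In either regime, put
\[
E=2\cdot\ind{V>1/2},\qquad B=1+V,\qquad\delta(b)=r_b(E)\,\ind{B\neq b}.
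\]
Then $E_\delta=E$ is sharp, and $\delta(b)=r_b(E_\delta)$ a.s.\ for each fixed $b$. However, $\delta\leq\delta_E$ everywhere, and on $\{V>1/2\}$ we have $\delta(B)=0$ while $\delta_E(B)=1$. So $\delta$ is not $\alla$-admissible.
\end{example}

\end{document}
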